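\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newcommand{\mc}{\mathcal}
\newcommand{\vR}{\boldsymbol{R}}
\newcommand{\CodeOne}{\mbox{\texttt{CODE1}$_{pub}$}}
\newcommand{\CodeTwo}{\mbox{\texttt{CODE2}$_{pub}$}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}

\title{Multiuser Broadcast Erasure Channel with Feedback:\\
Short Proofs of the Capacity Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the $N$-user broadcast erasure channel with one message per
user and ACK/NACK feedback. Gatzianas, Georgiadis and Tassiulas found
the rate region of a virtual-queue algorithm for this channel. They
showed that it meets a capacity outer bound under an ordering
condition, which covers symmetric channels and fair rates on
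independent channels, and that a variant meets the bound on every
3-user channel. We give short, self-contained proofs of these
theorems. Instead of solving for the flows between the queues, we
follow one packet until it is delivered, which reduces the rate
calculation to a geometric series. The 3-user theorem follows by
looking at the user that finishes last. We also improve their bound
for users that know only their own feedback. The codes need no
knowledge of the channel statistics.
\end{abstract}

\section{Introduction}\label{intro}

The capacity region of a broadcast channel \cite{Cover} is known only
for special classes of channels. A natural model for a wireless
downlink is the broadcast packet erasure channel, in which every
receiver either obtains the transmitted packet intact or misses
it. Feedback can enlarge its capacity region, because a transmitter
that knows who overheard what can form packets that help several users
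at once. The region for two users was found in \cite{GT}.

For $N$ users, Gatzianas, Georgiadis and Tassiulas \cite{GGT} proposed
an algorithm, \CodeOne, with one virtual queue for each set of
users. Their main theorem gives its rate region for arbitrary channel
statistics, and they deduce conditions under which it achieves
capacity. The proof sets up a recursion for the flows between the
queues and solves it through several inductions on alternating
sums. Further estimates of these sums handle fair rates. For 3 users
they analyze a second algorithm, \CodeTwo, by computing the queue
contents at each of its stages and distinguishing cases.

Wang \cite{Wang} obtained the same capacity results independently. His
packet evolution schemes attach a coding vector and an overhearing set
to each message packet, and his general inner bound is a linear
program in the flows between overhearing sets. For independent
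channels he interprets the resulting alternating sums through
geometric random variables. This is the closest precedent we know for
the calculation in Section~\ref{perf}.

Ghorbel, Kobayashi and Yang \cite{GKY} extended these results to
receivers with caches and gave an alternative proof for symmetric
channels, based on messages intended for groups of users. Their
treatment of asymmetric channels again uses the flow recursion. The
XOR-based schemes of \cite{AGGT} have simpler decoders, but their
optimality is established there for 4 users with iid erasures.

This paper proves the five theorems of \cite{GGT}, under the same
numbers, without a flow recursion or a linear program. Two
observations do the work. First, under any schedule, the users that
have heard a packet (or the combinations that replaced it) after $m$
transmissions form a union of $m$ iid random sets. The load on each
queue is therefore a sum of probabilities. The coefficients of the
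outer bound appear as geometric series, and the result on fair rates
becomes a term-by-term comparison. Second, in the 3-user algorithm the
user that finishes last is served in every slot addressed to it. This
identifies the running time with one of the six sums in the outer
bound, and no intermediate queue contents have to be computed.

The codes themselves are not new. We describe the algorithms of
\cite{GGT} in Wang's packet evolution form, and prove correctness by
combining his span invariants with the choice of a vector outside a
few subspaces, as in \cite{Jaggi}. The outer bound and the step from
Theorem~\ref{th:region} to Theorem~\ref{th:ord} use known arguments,
which we include for completeness.

Section~\ref{model} fixes the model and Section~\ref{outer} proves the
outer bound. The codes are described in Section~\ref{codes} and
analyzed in Section~\ref{perf}, which also treats private
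feedback. Section~\ref{three} deals with 3 users and
Section~\ref{concl} concludes. Appendices~\ref{app:correct}--\ref{app:three}
hold three deferred proofs, and Appendix~\ref{app:orig} checks that
the results apply to the algorithms exactly as \cite{GGT} states them.

\section{System model and definitions}\label{model}

The set of users is $\mc N=\{1,\dots,N\}$. A packet has $L$ bits and is
viewed as an element of $\mathbb F_q$, $q=2^L$. We assume $q\ge N$
throughout (\cite{GGT} assumes $q>N$). In slot $t$ the transmitter
sends a packet $X_t$, which reaches a random set $\mc G_t\subseteq\mc N$
of users. The output $Y_{i,t}$ of user $i$ is $X_t$ if $i\in\mc G_t$
and an erasure otherwise. The sets $\mc G_1,\mc G_2,\dots$ are iid with
an arbitrary distribution. We write
\[
\epsilon_{\mc I}=\Pr(\mc G_t\cap\mc I=\varnothing),\qquad
\epsilon_i=\epsilon_{\{i\}},\qquad
\epsilon_{\max}=\max_i\epsilon_i ,
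\]
and assume $\epsilon_{\max}<1$. The channel is \emph{symmetric} if
$\epsilon_{\mc I}$ depends only on $|\mc I|$, and \emph{spatially
independent} if $\epsilon_{\mc I}=\prod_{i\in\mc I}\epsilon_i$ for all
$\mc I$.

A code of length $n$ and rate $\vR=(R_1,\dots,R_N)$, in bits per slot,
carries to each user $i$ a message $W_i$ that is uniform on
$\lceil 2^{nR_i}\rceil$ values. The messages are independent of each
other and of the sets $\mc G_t$. The packet $X_t$ is a function of the
messages and the feedback $\mc G_1,\dots,\mc G_{t-1}$. Under
\emph{private} feedback, user $i$ decodes from its own outputs. Under
\emph{public} feedback, which we assume unless stated otherwise, it
also knows $\mc G_1,\dots,\mc G_n$. A rate is achievable if some
sequence of codes of that rate has vanishing error probability, and
the capacity region is the closure of the set of achievable
rates. ``With high probability'' (whp) means with probability tending
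to 1 as $n\to\infty$.

\section{Capacity outer bound}\label{outer}

For a permutation $\pi$ of $\mc N$, define
\[
\Phi_\pi(\vR)=\sum_{k=1}^N
\frac{R_{\pi(k)}}{1-\epsilon_{\{\pi(1),\dots,\pi(k)\}}},
\qquad
\mc C^{out}=\Big\{\vR\ge\boldsymbol 0:\ \max_\pi\Phi_\pi(\vR)\le L\Big\}.
\]
The following bound is from \cite{GGT,Wang}. Direct proofs of the kind
below appear in \cite{Czap,GKY}.

\begin{lemma}\label{lem:outer}
The capacity region is contained in $\mc C^{out}$.
\end{lemma}

\begin{IEEEproof}
By renaming the users, it suffices to treat the identity permutation.
For $0\le k\le N$ put
\[
Z_{k,t}=(\mc G_t,Y_{1,t},\dots,Y_{k,t}),\qquad
h_k=\sum_{t=1}^n H(X_t\mid W^k,Z_k^{t-1}),
\]
where $W^k=(W_1,\dots,W_k)$ and $Z_k^t=(Z_{k,1},\dots,Z_{k,t})$. The
set $\mc G_t$ is independent of the messages and the past, and
$Z_{k,t}$ reveals $X_t$ with probability
$p_k=1-\epsilon_{\{1,\dots,k\}}$. For $k\ge1$, Fano's inequality and
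the chain rule give
\[
nR_k-o(n)\le I(W_k;Z_k^n\mid W^{k-1})
=p_k\sum_{t=1}^n I(W_k;X_t\mid W^{k-1},Z_k^{t-1})
\le p_k(h_{k-1}-h_k).
\]
Divide by $np_k$, sum over $k$, and use $h_0-h_N\le nL$.
\end{IEEEproof}

\section{A class of codes}\label{codes}

\subsection{The idea behind the codes}

For each user, the transmitter keeps a list of packets, called tokens,
whose delivery would let that user decode. Suppose that user 1 wants
$u$ and has overheard $v$, while user 2 wants $v$ and has overheard
$u$. Then $u+v$ is as good as $u$ for user 1 and as good as $v$ for
user 2. If $u+v$ is sent and only user 3 receives it, the transmitter
replaces both tokens by $u+v$, which can now also be mixed with tokens
of user 3. A label on each token records the users with whose tokens
it can be mixed.

\subsection{Description of the codes}

The message of user $i$ is written as $K_i=\lceil nR_i/L\rceil$
packets. We identify a linear combination of message packets with its
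coefficient vector in $\mathbb F_q^{K_1+\dots+K_N}$. All choices below
are made by fixed rules from the past feedback, so every user can
reproduce them.

\subsubsection{Initialization}
User $i$ has $K_i$ \emph{tokens}. Each token has a \emph{value}, which
is a linear combination of message packets. Until it is delivered, it
also has a \emph{label}, which is a set of users containing
$i$. Initially the values are the message packets of user $i$ and the
labels are $\{i\}$.

\subsubsection{Encoding}
In each slot, a \emph{schedule} addresses a set $\mc S\subseteq\mc N$
and \emph{serves} one or more undelivered tokens. These must belong to
distinct users in $\mc S$, and each must have label $\mc S$ or
$\mc N$. A user outside $\mc S$ that receives the transmitted packet
is said to \emph{overhear} it. At any time, let
\[
V_i=\operatorname{span}\{\text{values of the $K_i$ tokens of user $i$,
and packets overheard by $i$}\}.
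\]

\begin{definition}
A packet $s$ is \emph{suitable} if $s\in V_i$ for all $i\in\mc S$ and,
for each served token, replacing its value by $s$ leaves the space
$V_i$ of its owner unchanged.
\end{definition}

The transmitter sends a suitable packet $s$.

\subsubsection{Feedback-based actions}
Let $\mc G$ be the set of users that receive $s$. A served token with
owner $i$ and label $\mc A$ is updated as follows.
\begin{itemize}
\item If $i\in\mc G$, it takes the value $s$ and is \emph{delivered}.
\item If $i\notin\mc G$ and $\mc G\not\subseteq\mc A$, it takes the
value $s$ and the label $\mc A\cup\mc G$.
\item Otherwise it is unchanged.
\end{itemize}

\subsubsection{Termination}
The run ends when all tokens are delivered, and we denote its length
by $T$. Each slot delivers a token with conditional probability at
least $1-\epsilon_{\max}$, so $T$ is almost surely finite. As in
\cite{GGT}, a code of length $n$ is obtained by declaring an error
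when $T>n$. The \emph{rate region} of the algorithm is the closure of
the set of rates for which its error probability vanishes.

Our first schedule is the following.

\emph{Schedule 1:} The non-empty sets $\mc S\subseteq\mc N$ take one
turn each, in order of increasing size. The turn of $\mc S$ lasts as
long as some token has label $\mc S$. Each slot of the turn addresses
$\mc S$ and serves one token labelled $\mc S$ for every user that has
one.

Labels only grow, so no token acquires the label $\mc S$ once the turn
of $\mc S$ has begun. Algorithm \CodeOne\ follows Schedule~1 and sends
suitable packets (Appendix~\ref{app:orig}).

\subsection{Correctness}

The next lemma, proved in Appendix~\ref{app:correct}, allows us to
forget the values and study only the labels.

\begin{lemma}\label{lem:correct}
Under any schedule, a suitable packet exists in every slot. Whichever
suitable packets are sent, all users can decode at the end of the run.
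\end{lemma}

\section{Performance analysis}\label{perf}

We begin with the main theorem.

\begin{theorem}\label{th:region}
For $i\in\mc S\subseteq\mc N$, let
\begin{equation}\label{eq:f}
f^i_{\mc S}=\sum_{\mc A\subseteq\mc S\setminus\{i\}}
\frac{(-1)^{|\mc S|-|\mc A|-1}}{1-\epsilon_{\mc N\setminus\mc A}},
\qquad
\Psi(\vR)=\sum_{\varnothing\ne\mc S\subseteq\mc N}\
\max_{i\in\mc S}\, f^i_{\mc S}R_i .
\end{equation}
For arbitrary channel statistics, every algorithm of
Section~\ref{codes} that follows Schedule~1, and in particular
\CodeOne, has the rate region
$\mc R_1=\{\vR\ge\boldsymbol 0:\Psi(\vR)\le L\}$.
\end{theorem}

The coefficients in \eqref{eq:f} have a simple meaning. Let $\mc H_m$
be the union of the first $m$ terms of an iid sequence distributed as
$(\mc G_t)$, with $\mc H_0=\varnothing$. For $\mc A\subsetneq\mc N$,
\begin{equation}\label{eq:geo}
\sum_{m\ge0}\Pr(\mc H_m\subseteq\mc A)
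=\sum_{m\ge0}\epsilon_{\mc N\setminus\mc A}^{\,m}
=\frac1{1-\epsilon_{\mc N\setminus\mc A}} .
\end{equation}
By inclusion--exclusion,
$\Pr(\mc H_m=\mc B)=\sum_{\mc A\subseteq\mc B}
(-1)^{|\mc B|-|\mc A|}\Pr(\mc H_m\subseteq\mc A)$. Hence
\begin{equation}\label{eq:visits}
f^i_{\mc S}=\sum_{m\ge0}\Pr\big(\mc H_m=\mc S\setminus\{i\}\big).
\end{equation}
Summing \eqref{eq:visits} over $\mc S$ and applying \eqref{eq:geo}
gives, for $i\in\mc B\subseteq\mc N$,
\begin{equation}\label{eq:sum}
\sum_{\mc S:\ i\in\mc S\subseteq\mc B}f^i_{\mc S}
=\frac1{1-\epsilon_{(\mc N\setminus\mc B)\cup\{i\}}} .
\end{equation}
This is the identity that \cite{GGT} extracts from the flow recursion.

Let $T^i_{\mc S}$ be the number of slots in which a token of user $i$
with label $\mc S$ is served. A token of user $i$ that is undelivered
after $m$ services has a label of the form $\mc H_m\cup\{i\}$, so
\eqref{eq:visits} is its expected contribution to $T^i_{\mc S}$.
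Appendix~\ref{app:count} makes this precise.

\begin{lemma}\label{lem:count}
Under any schedule, $T^i_{\mc S}$ is distributed as a sum of $K_i$ iid
non-negative random variables with mean $f^i_{\mc S}$, and
$T^i_{\mc S}/n\to f^i_{\mc S}R_i/L$ in probability.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{th:region}]
In the turn of $\mc S$, user $i\in\mc S$ is served in every slot until
it has no token labelled $\mc S$. The turn therefore lasts
$\max_{i\in\mc S}T^i_{\mc S}$ slots, and Lemma~\ref{lem:count} gives
$T/n\to\Psi(\vR)/L$ in probability. By Lemma~\ref{lem:correct} the
error probability is $\Pr(T>n)$. It tends to 0 if $\Psi(\vR)<L$ and to
1 if $\Psi(\vR)>L$. Since $\Psi$ is continuous and homogeneous, taking
the closure gives $\mc R_1$.
\end{IEEEproof}

Let $\mc R_{ord}$ be the set of $\vR\ge\boldsymbol 0$ for which the
users have an ordering $\pi(1),\dots,\pi(N)$ such that, in every
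non-empty $\mc S$, the earliest member of $\mc S$ maximizes
$f^i_{\mc S}R_i$ over $i\in\mc S$. Ties are allowed.

\begin{theorem}\label{th:ord}
If $\vR\in\mc R_{ord}$ with ordering $\pi$, then
\[
\vR\in\mc C^{out}\iff\Phi_\pi(\vR)\le L\iff\vR\in\mc R_1 .
\]
In particular, if $\mc C^{out}\subseteq\mc R_{ord}$, then
$\mc R_1=\mc C^{out}$ is the capacity region.
\end{theorem}

\begin{IEEEproof}
Rename the users so that $\pi$ is the identity. Grouping the sets
$\mc S$ by their least element and using \eqref{eq:sum},
\[
\Psi(\vR)=\sum_{k=1}^N R_k\sum_{\mc S:\ k\in\mc S\subseteq\{k,\dots,N\}}
f^k_{\mc S}
=\sum_{k=1}^N\frac{R_k}{1-\epsilon_{\{1,\dots,k\}}}=\Phi_\pi(\vR).
\]
Thus each of the first two conditions implies the next. The third
implies the first by Theorem~\ref{th:region} and
Lemma~\ref{lem:outer}.
\end{IEEEproof}

Following \cite{Wang}, when $\epsilon_1\ge\dots\ge\epsilon_N$ we call
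$\vR$ \emph{one-sided fair} if $\epsilon_1R_1\ge\dots\ge\epsilon_NR_N$.

\begin{theorem}\label{th:fair}
For a symmetric channel, $\mc R_{ord}$ contains every
$\vR\ge\boldsymbol 0$, so $\mc R_1$ is the capacity region. For a
spatially independent channel, $\mc R_{ord}$ contains every one-sided
fair rate, so all such rates in $\mc C^{out}$ belong to $\mc R_1$.
\end{theorem}

\begin{IEEEproof}
In the symmetric case $f^i_{\mc S}$ is non-negative and depends only
on $|\mc S|$, so we order the users by decreasing rate.

In the independent case, take $i<j$ in $\mc S$. The events
$\{l\notin\mc H_m\}$, $l\in\mc N$, are independent with probabilities
$\epsilon_l^m$. Hence, for $m\ge1$,
\[
\Pr(\mc H_m=\mc S\setminus\{i\})=c_m\,\epsilon_i^m(1-\epsilon_j^m),
\qquad
\Pr(\mc H_m=\mc S\setminus\{j\})=c_m\,\epsilon_j^m(1-\epsilon_i^m),
\]
where the common factor $c_m\ge0$ accounts for the other users. Both
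probabilities vanish for $m=0$. Multiplying the inequalities
\[
\epsilon_iR_i\ge\epsilon_jR_j,\qquad
\epsilon_i^{m-1}\ge\epsilon_j^{m-1},\qquad
1-\epsilon_j^m\ge1-\epsilon_i^m
\]
shows that $f^i_{\mc S}R_i\ge f^j_{\mc S}R_j$ holds term by term in
\eqref{eq:visits}.
\end{IEEEproof}

\subsection{Incorporation of overhead}\label{overhead}

Under private feedback the transmitter performs the same run and then
tells the users $\mc G_1,\dots,\mc G_T$. The scheme of \cite{GGT}
separates this log from the data with header bits. No header is needed
if the log is sent backwards.

Write $\mc G_1,\dots,\mc G_T$ as $NT$ bits, reverse this string, append
a 1 followed by infinitely many zeros, and cut the result into
packets. Say that slot $t$ \emph{belongs} to user $i$ if
$t\equiv i\pmod N$. After slot $T$, this stream is sent separately to
each user in its own slots, every packet being repeated until that
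user acknowledges it.

At time $n$, user $i$ concatenates all packets it received in its own
slots and finds the last 1. If the stream has advanced far enough,
this is the appended 1, and reading backwards from it yields
$\mc G_1,\mc G_2,\dots$. The user replays the run as it reads and stops
when all tokens are delivered. It then decodes as under public
feedback.

\begin{theorem}\label{th:private}
Let $c=N^2/(1-\epsilon_{\max})$ and $\gamma=1/(1+c/L)$. Under private
feedback, Schedule~1 followed by the above procedure has a rate region
containing $\{\vR\ge\boldsymbol 0:\Psi(\vR)\le\gamma L\}$. More
generally, with any schedule the procedure achieves $\vR$ if
$T\le\tau n$ whp for some constant $\tau<\gamma$.
\end{theorem}

\begin{IEEEproof}
If $T\le\tau n$, the appended 1 lies within the first $N\tau n/L+2$
packets of the stream. In its own slots between $\tau n$ and $n$, user
$i$ receives whp at least $(1-\tau)(1-\epsilon_{\max})n/N-o(n)$
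packets. This is enough, because $\tau<\gamma$ is equivalent to
$N\tau/L<(1-\tau)(1-\epsilon_{\max})/N$. Under Schedule~1 we have
$T/n\to\Psi(\vR)/L$ in probability, so such a $\tau$ exists whenever
$\Psi(\vR)<\gamma L$.
\end{IEEEproof}

Theorem~4 of \cite{GGT} has the smaller quantity $(L-1)/(1+c/(L-2))$
in place of $\gamma L$. That paper describes the loss, here and for 3
users, as one bit when $L\to\infty$. This figure counts only the header
bit: its explicit bound equals $L-1-c+o(1)$, whereas
$\gamma L\ge L-c$. We improve the explicit bound and do not claim a
total additive loss of one bit.

\section{Achieving capacity for 3 users}\label{three}

Let $N=3$. Under Schedule~1, one member of a pair may run out of tokens
with that label and stay idle for the rest of the turn. The remedy of
\cite{GGT,Wang} is to serve its tokens labelled $\mc N$ in the
meantime. Call a pair $\mc S$ of users \emph{occupied} if some token
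has label $\mc S$. Call an occupied pair $\mc S$ \emph{ready} if each of
its members either has a token labelled $\mc S$ or has no token
labelled by any pair.

\emph{Schedule 2:}
\begin{enumerate}
\item Give the three singletons their turns, as in Schedule~1.
\item As long as a ready pair exists, address one, say $\mc S$. For
each member, serve a token labelled $\mc S$ if it has one, and
otherwise a token labelled $\mc N$ if it has one.
\item Give a turn to each pair that is still occupied, and finally to
$\mc N$, as in Schedule~1.
\end{enumerate}
Algorithm \CodeTwo\ corresponds to one way of choosing among the ready
pairs (Appendix~\ref{app:orig}).

The purpose of the definition is that, in step~2, an addressed user is
idle only if all of its tokens have been delivered. Applying this to
the user that finishes last gives the following result, proved in
Appendix~\ref{app:three}.

\begin{theorem}\label{th:three}
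Let $N=3$ and $L\ge2$. For arbitrary channel statistics, every
algorithm of Section~\ref{codes} that follows Schedule~2, and in
particular \CodeTwo, has the rate region $\mc C^{out}$. Under private
feedback, adding the procedure of Section~\ref{overhead} gives a rate
region containing $\gamma\,\mc C^{out}$.
\end{theorem}

\section{Conclusions}\label{concl}

The coefficients in the rate region of \cite{GGT} are the expected
times that a growing union of iid sets spends at each of its
values. This explains why they add up to the coefficients of the outer
bound, and it makes them easy to compare. The interpretation holds for
all the schedules of Section~\ref{codes}, so the 3-user theorem needs
only a scheduling argument in addition. Our proofs do not decide
whether the outer bound is tight for $N\ge4$ and arbitrary statistics.

\appendices

\section{Proof of Lemma~\ref{lem:correct}}\label{app:correct}

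We maintain the following invariant, which holds initially:
\emph{the value of an undelivered token lies in $V_j$ for every $j$ in
its label.}

Suppose it holds at the start of a slot addressed to $\mc S$, and let
$X$ be the span of the served values. The served labels contain
$\mc S$, so $X\subseteq V_j$ for all $j\in\mc S$. For a served token
with owner $i$ and value $x_i$, let $U_i$ be the span of the other
generators of $V_i$. If $x_i\in U_i$, then any $s\in X$ can replace
$x_i$ without changing $V_i$. If $x_i\notin U_i$, then $U_i$ is a
hyperplane of $V_i$, so any $s\in X\setminus U_i$ can do so, and
$X\cap U_i$ is a proper subspace of $X$. We thus have to avoid at most
$N\le q$ proper subspaces of $X$. If there are any, their union has at
most
\begin{equation}\label{eq:cover}
1+q\,(|X|/q-1)<|X|
\end{equation}
elements. Hence a suitable packet exists.

When any suitable $s$ is sent, no space $V_j$ shrinks. Afterwards
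$s\in V_j$ for all $j\in\mc S\cup\mc G$, since the users in
$\mc G\setminus\mc S$ overhear it. An undelivered token that changed
in this slot had label $\mc S$, and now has value $s$ and label
$\mc S\cup\mc G$. So the invariant persists.

At the end of the run, $V_i$ still contains the message packets of
user $i$. Each of its generators is a delivered value or an overheard
packet, and so was received by $i$. Therefore $i$ can decode.

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

Fix $i$. We generate the channel by the standard method of deferred
decisions. Take $K_i+1$ independent sequences, each distributed as
$(\mc G_t)$. Assign one to each token of user $i$ and keep one
spare. In each slot, let the set of receiving users be the first unused
term in the sequence of the served token of user $i$, or in the spare
sequence if $i$ is not served. The choice of sequence is determined by
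the terms already used, so the new term is independent of the past and
has the correct distribution. The run therefore has the correct law.

Consider one token of user $i$, and let $\mc H_m$ be the union of the
first $m$ terms of its sequence. By the update rule, the token is
undelivered after $m$ services exactly when $i\notin\mc H_m$, and its
label is then $\mc H_m\cup\{i\}$. Since the run ends almost surely, the
number of times this token is served with label $\mc S$ is
\[
\big|\{m\ge0:\ \mc H_m=\mc S\setminus\{i\}\}\big| .
\]
This number depends only on the token's own sequence, its law does not
depend on $n$, and its mean is $f^i_{\mc S}$ by \eqref{eq:visits}. Sum
over the $K_i$ tokens and apply the law of large numbers.

\section{Proof of Theorem~\ref{th:three}}\label{app:three}

By \eqref{eq:visits}, $f^i_{\{i,j\}}$ equals
$g_j=\sum_m\Pr(\mc H_m=\{j\})$, which does not depend on $i$. Call
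$\vR$ \emph{generic} if its entries are positive and either all $g_j$
vanish or a single user maximizes $g_j/R_j$. Generic rates are dense in
the non-negative orthant. By Lemmas~\ref{lem:outer}
and~\ref{lem:correct} and Theorem~\ref{th:private}, both claims follow
once we show, for generic $\vR$, that
\begin{equation}\label{eq:goal}
T\le\tau n\quad\text{whp, for every }\tau>\max_\pi\Phi_\pi(\vR)/L .
\end{equation}

After step~1, no token acquires a pair as its label. From then on, a
member $j$ of a pair $\mc S$ has a token labelled $\mc S$ exactly until
$\mc S$ has been addressed $T^j_{\mc S}$ times. In particular, $\mc S$
is addressed $\max_{j\in\mc S}T^j_{\mc S}$ times in all.

\subsection{Step 2 leaves no pair occupied, whp}

Name the users so that user 3 maximizes $g_j/R_j$. Then either all
$g_j$ vanish or $g_iR_3<g_3R_i$ for $i=1,2$. In both cases
Lemma~\ref{lem:count} gives, whp,
\[
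T^3_{\{i,3\}}\le T^i_{\{i,3\}}\qquad(i=1,2).
\]
On this event, some pair is ready whenever some pair is
occupied. Indeed, if user 3 has a token labelled $\{i,3\}$, then so
does user $i$, and that pair is ready. If user 3 has no such token,
every occupied pair containing 3 is ready. If $\{1,2\}$ is the only
occupied pair, it is ready by definition. Hence step~3 consists of the
turn of $\mc N$ alone.

\subsection{The user that finishes last}

On the same event, let $i$ be a user served in the last slot. It has an
undelivered token at the start of every slot. It is therefore served in
every slot addressed to a set containing it, whether that set is
$\{i\}$, a ready pair, or $\mc N$. Call the other users $j$ and $k$,
with $T^j_{\{j,k\}}\ge T^k_{\{j,k\}}$. The remaining slots are
addressed to $\{j\}$, $\{j,k\}$ or $\{k\}$, so
\[
T=\sum_{\mc S\ni i}T^i_{\mc S}
+\big(T^j_{\{j\}}+T^j_{\{j,k\}}\big)+T^k_{\{k\}} .
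\]
For each of the six possible triples $(i,j,k)$,
Lemma~\ref{lem:count} and \eqref{eq:sum} show that the right side,
divided by $n$, converges in probability to
\[
\frac1L\left(\frac{R_i}{1-\epsilon_i}
+\frac{R_j}{1-\epsilon_{\{i,j\}}}
+\frac{R_k}{1-\epsilon_{\{i,j,k\}}}\right)
=\frac{\Phi_{(i,j,k)}(\vR)}{L}.
\]
This proves \eqref{eq:goal}.

\section{The original algorithms as special cases}\label{app:orig}

This appendix translates the notation of \cite{GGT}. It is needed only
for the statements that name \CodeOne\ and \CodeTwo.

\emph{Schedules.} The counters $K^i_{\mc S}$ and $K_{D_i}$ of
\cite{GGT} are the numbers of tokens of user $i$ that have label
$\mc S$ and that are delivered. The procedures \texttt{ACTFB1} and
\texttt{ACTFB2} change them exactly as our update rule does, and
\CodeOne\ processes the sets as in Schedule~1. After the singletons,
\CodeTwo\ addresses each pair while both members have tokens with that
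label. In its subphase~2.1 it addresses occupied pairs in which one
member has no token labelled by a pair. All these pairs are ready, and
the algorithm returns to \CodeOne\ precisely when no pair is ready. So
it follows Schedule~2.

\emph{Packets.} Both algorithms combine all packets in the queues
indexed by the served labels, and these packets include the served
values. Let $M_i$ be the span of the message packets of user $i$, and
$O_i$ the span of the packets it has overheard. A packet $p$ in queue
$Q_{\mc S}$ carries, for each $i\in\mc S$, a decomposition
$p=b^{(i)}_p+c^{(i)}_p$ with $b^{(i)}_p\in M_i$ and $c^{(i)}_p\in O_i$.
The decomposition is $p+0$ for a message packet of $i$, is $0+p$ for a
packet overheard by $i$, and passes to combinations by linearity.

The coefficient rule (Criterion~2 of \cite{GGT} and its analogue in
subphase~2.1) requires that the parts $b^{(i)}$ of the $K_i$ token
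values remain a basis of $M_i$ when $s$ replaces the served value of
user $i$. Then $V_i=M_i+O_i$ throughout, so $s$ is suitable. For each
served user, the rule fails only if $b^{(i)}_s$ has coordinate zero
along the replaced basis vector. This condition defines a hyperplane
in the space of combining coefficients, so the rule can always be met,
by the count in \eqref{eq:cover}. Finally, these algorithms retransmit
a packet only after a slot that changed no token, and the packet then
still meets the rule.

\end{document}
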